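# The shockwave threshold in cold atoms after a charge quench

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shock formation after a sudden increase of the effective charge is studied analytically in the fluid model of a Magneto-Optic Trap (MOT). For polytropic indices $1\le\gamma<2$, a strong enough quench is proved to produce a shock, whatever the friction. When the plasma frequency $\omega_P$ is large compared with the trap frequency, the threshold is determined exactly. A shock forms on the time scale $\omega_P^{-1}$ if the damping rate is below $\nu_*\omega_P$, and not if it is above. The constant $\nu_*$ follows from the initial profile through Airy functions, and $0.421<\nu_*<0.437$ for an initially uncharged cloud with $\gamma=3/2$. The limiting shock time is also obtained. Pressure, confinement and friction are all retained in the proofs.

## I. Introduction

Multiple scattering of light makes the atoms in a large MOT repel each other like charges [1]. The cloud can then be described as a confined, damped plasma [2], with equilibria that resemble stellar polytropes [3]. Since the effective charge can be changed at will, the trap offers a setting in which to study nonlinear waves.

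Raposo and Terças [4] simulated such a change with a first-order scheme. They observed a shock as the cloud rebounded, and reported a threshold for one set of parameters. Their work contains no convergence analysis and no law for the threshold. Earlier, Pruvost *et al.* [5] explained the expansion of a dense optical molasses as a Coulomb explosion in a viscous medium.

Most related theory neglects pressure. Kaplan, Dubetsky and Shkolnikov [6] showed that shells overtake each other in an undamped Coulomb explosion. Sharp thresholds for the pressureless Euler–Poisson equations are known in one dimension with damping [7,8], and in spherical symmetry without it [9,10]. With both friction and spherical symmetry, Rozanova and Turzynsky [11] reduced the question to the zeros of a solution of a linear differential equation, but obtained explicit criteria only at zero friction. For a gas with pressure, the classical tool is the Riccati equation of Lax [12], applied to planar Euler–Poisson flow in Refs. [13,14].

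Here we find the threshold of the damped spherical explosion, and prove that it governs shock formation in the full model of Ref. [4] for strong quenches. Section II sets out the model, Sec. III develops the analytical methods, Sec. IV summarizes them, Sec. V gives the results, and Sec. VI concludes.

## II. The Magneto-Optic Trap (MOT)

The density and velocity of the gas obey [2–4]

$$
\partial_t n+\nabla\cdot(n\mathbf v)=0,\qquad
m(\partial_t+\mathbf v\cdot\nabla)\mathbf v=-\frac{\nabla P}{n}-m\omega_0^2\mathbf r-\eta\mathbf v+\mathbf F_C, \tag{1}
$$

with $\nabla\cdot\mathbf F_C=Qn$ and $P=C_\gamma n^\gamma$. We assume spherical symmetry and $1\le\gamma<2$. The cloud is initially in equilibrium with charge $Q_i\ge0$, central density $n_c$ and central pressure $P_c$. At $t=0$ the charge jumps to $Q$.

### A. Equilibrium profiles

Measure densities in units of $n_c$ and lengths in units of $(P_c/mn_c\omega_0^2)^{1/2}$. The initial profile satisfies $n_0(0)=1$ and

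$$
\frac{(n_0^\gamma)'}{n_0}=-x\,(1-\Omega_i^2\bar n),\qquad \bar n(x)=\frac3{x^3}\int_0^xn_0(s)s^2\,ds, \tag{2}
$$

where $\Omega_i^2=Q_in_c/3m\omega_0^2<1$. The profile is decreasing, and is analytic in $x^2$ for $x$ below the cloud radius $R$. For $\gamma=1$, $R=\infty$ and $n_0$ has a Gaussian tail. For $\gamma>1$, $R$ is finite and $n_0^{\gamma-1}$ vanishes linearly there.

Each shell is characterized by

$$
k=\bar n/3,\qquad \delta=n_0/\bar n,\qquad\text{so that}\qquad xk'=-3k(1-\delta). \tag{3}
$$

By Eq. (2), $-xn_0'/n_0$ is increasing. Hence $1/\delta=3\int_0^1s^2\,[n_0(sx)/n_0(x)]\,ds$ is increasing, and $\delta$ falls strictly from $1$ to $0$ across the cloud.

### B. Dimensionless equations

Time is measured in units of $\omega_P^{-1}$, where $\omega_P^2=Qn_c/m$ uses the *initial* central density. Two parameters remain,

$$
\epsilon=\omega_0/\omega_P,\qquad \nu=\eta/m\omega_P .
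$$

With $q=\int_0^rns^2\,ds$, the radial velocity $u$ obeys

$$
n_t+\frac{(r^2nu)_r}{r^2}=0,\qquad u_t+uu_r+\epsilon^2\frac{(n^\gamma)_r}{n}=-\epsilon^2r-\nu u+\frac q{r^2}. \tag{4}
$$

Let $r=x\,a(x,t)$ be the radius of the shell that starts at $x$, and put $J=\partial_xr$. Then $n=n_0/a^2J$ and $q=kx^3$. With dots denoting time derivatives at fixed $x$,

$$
\ddot a+\nu\dot a=\frac{k}{a^2}-\epsilon^2\left[a+\frac{a^2}{xn_0}\,\partial_x\!\left(\frac{n_0}{a^2J}\right)^{\!\gamma}\right],\qquad a(x,0)=1,\quad \dot a(x,0)=0. \tag{5}
$$

### C. Shockwaves

A flow is *classical* if $a$ is $C^3$, with $a>0$ and $J>0$. We say that a *shock forms* in a layer $x_1\le x\le x_2$ at time $T_s$ if the flow there is classical for $t<T_s$, the quantities $u$, $n$ and $1/n$ stay bounded, and $\min u_r\to-\infty$ as $t\uparrow T_s$. This is wave breaking by compression. We do not follow the discontinuity afterwards.

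## III. Analytical Methods

### A. The cold explosion

In Secs. III A–E we set $\epsilon=0$. The shells then decouple:

$$
\ddot a+\nu\dot a=k/a^2 . \tag{6}
$$

Here $v=\dot a>0$ for $t>0$, and $a\to\infty$. Define

$$
G=k\,\partial_k\ln a,\qquad W=a(1-3G).
$$

By Eq. (3),

$$
J=a\,[1-3(1-\delta)G]=\delta a+(1-\delta)W. \tag{7}
$$

Neighbouring shells cross when $J$ changes sign. The function $G$ depends only on $\sqrt k\,t$ and on $\beta=\nu/\sqrt k$, and we write $\Gamma(\beta)=\sup_tG$.

Let $\mathcal L=\partial_t^2+\nu\partial_t+2k/a^3$. Differentiating Eq. (6) gives $\mathcal Lv=0$ and $\mathcal L(aG)=k/a^2$. The latter reads

$$
a\ddot G+(2v+\nu a)\dot G=\frac k{a^2}(1-3G). \tag{8}
$$

Since $\mathcal La=3k/a^2$, we also have $\mathcal LW=0$, with $W(0)=1$ and $\dot W(0)=0$. The identity

$$
\partial_t\!\left[e^{\nu t}v^2\,\partial_t(f/v)\right]=e^{\nu t}v\,\mathcal Lf
$$

has two consequences.

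**(P1)** If $f(0)=\dot f(0)=0$ and $\mathcal Lf\ge0$, then $f\ge0$, with strict inequality for $t>0$ if $\mathcal Lf>0$. In particular $G>0$ for $t>0$.

**(P2)** The ratio $W/v$ decreases from $+\infty$ with negative derivative. Thus $W$ has at most one zero, which is simple, and $G>1/3$ exactly after that zero. By Eq. (8), any critical point of $G$ above $1/3$ is a nondegenerate maximum, so there is at most one. Consequently, if $J(x,\cdot)$ takes negative values, its first zero is simple. If it has a double zero, that is its only zero and $\ddot J>0$ there.

### B. Solution in Airy functions

The reduction of equations like (6) to the Airy equation is known [15,16]. What we need in addition is a formula for $W$. Let $\chi=-\mathrm{Ai}'/\mathrm{Ai}$, which is positive and increasing on the positive axis.

**Lemma 1.** *The equation*

$$
4b^2\,(2b^3-1)\left[b+\chi\!\left(b^2+\frac1{2b}\right)\right]=1 \tag{9}
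$$

*has one positive root $b_0$. Put $\beta_0^2=4b_0^3$. For $\beta>0$, $G\to1/3$ as $t\to\infty$, and $W$ has a zero if and only if $\beta<\beta_0$.*

*Proof.* Put $b=(\beta^2/4)^{1/3}$, $\tau=\nu t$ and $A=ba$, with primes denoting $d/d\tau$. Then $A''+A'=1/4A^2$. Define

$$
\phi=A+A',\qquad z=\phi^2+\frac1{2A},\qquad z_0=b^2+\frac1{2b}.
$$

We have $\phi'=1/4A^2$ and $z'=1/2A$, so $d\phi/dz=1/2A=z-\phi^2$. Therefore $\phi=\psi_z/\psi$, where

$$
\psi_{zz}=z\psi,\qquad \psi(z_0)=1,\qquad \psi_z(z_0)=b .
$$

Since $(\ln\psi^2)'=\phi/A=1+A'/A$, the trajectory is

$$
a=e^{-\tau}\psi^2,\qquad e^{\tau}=2b\,(z\psi^2-\psi_z^2). \tag{10}
$$

In particular $z\to\infty$ as $\tau\to\infty$. We claim that

$$
b^2W=e^{-\tau}\phi^2+A'\left[4b^4-2b-\frac1{2b}\int_{z_0}^z\frac{dz}{\psi^2}\right]. \tag{11}
$$

By Eq. (10), the last term in the bracket equals $-\int_0^\tau e^{-\tau}\phi'\,d\tau$. Divide the right side of (11) by $A'$ and differentiate, using $A''=\phi'-A'$. The result is

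$$
-e^{-\tau}\phi'\,\frac{(\phi-A')^2}{A'^2}=-\frac{e^{-\tau}}{4A'^2}.
$$

By the identity preceding (P1), the right side of (11) is annihilated by $\mathcal L$. At $\tau=0$ it has value $b^2$ and derivative $-b^2+1/2b+(4b^4-2b)/4b^2=0$. This proves (11).

Integrating $(\mathrm{Ai}/\psi)_z=-\mathrm{Ai}(z_0)[b+\chi(z_0)]/\psi^2$ gives $\int_{z_0}^\infty\psi^{-2}dz=1/[b+\chi(z_0)]$. Moreover $e^{-\tau}\phi^2/A'\to0$, because $A\le\phi\le b+\tau/4b^2$ and $A'\ge(1-e^{-\tau})/4A^2$. Hence

$$
\lim_{\tau\to\infty}\frac{b^2W}{A'}=4b^4-2b-\frac1{2b\,[b+\chi(z_0)]}.
$$

As $A'$ is bounded, $W/a\to0$ and $G\to1/3$. By (P2), $W$ has a zero exactly when this limit is negative, that is, when the left side of Eq. (9) is less than one. That side is nonpositive for $2b^3\le1$. For $2b^3>1$, $z_0$ increases with $b$, so the left side increases from $0$ to $\infty$. ∎

The tabulated values $\mathrm{Ai}(1.3)=0.093475$ and $\mathrm{Ai}'(1.3)=-0.120334$ [17], together with $d\chi/dz=\chi^2-z$, locate the root. The left side of Eq. (9) is $0.997$ at $b=0.8359$ and $1.003$ at $b=0.8361$. Thus

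$$
b_0\approx0.836,\qquad\beta_0^2\approx2.337 .
$$

### C. Dependence on the friction

A single threshold exists only if added friction can never create a crossing.

**Lemma 2.** *Let $0\le\beta_1<\beta_2<\beta_0$. Then $\Gamma(\beta_1)>\Gamma(\beta_2)>1/3$. In the time variable $\sqrt k\,t$, the zero of $W$ occurs earlier for $\beta_1$ than for $\beta_2$.*

*Proof.* Rescale time so that $k=1$, and regard $v$ and $W$ as functions of $a$. Then

$$
\mathcal LW=v^2W_{aa}+\frac{W_a}{a^2}+\frac{2W}{a^3}, \tag{12}
$$

where the friction enters only through $v$.

First, $v_1(a)>v_2(a)$ for $a>1$. Indeed $\tfrac12(v_1^2-v_2^2)_a=\beta_2v_2-\beta_1v_1$ is positive wherever $v_1\le v_2$. If $v_1\le v_2$ held at some $a>1$, following the difference backwards would contradict $v_1(1)=v_2(1)=0$.

Next, by Lemma 1, $G_2$ attains its maximum, which exceeds $1/3$, at some $a=a_m$. We show that $W_2$ is strictly convex on $(1,a_m]$. For this solution, $Y=\dot W+2vW/a$ satisfies

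$$
\dot Y=(2v/a-\beta)Y-6v^2W/a^2,\qquad Y(0)=0 .
$$

So $Y<0$ for $t>0$, up to and including the zero of $W$. From there until $a_m$ we have $W<0$ and $\dot G\ge0$, so $Y=3vW/a-3a\dot G<0$ again. Equation (12) now gives $v^2W_{aa}=-Y/a^2v>0$.

Finally, let $f(t)=W_2(a_1(t))-W_1(a_1(t))$. Both functions $W$ have slope $-2$ at $a=1$, so $f(0)=\dot f(0)=0$. By Eq. (12),

$$
\mathcal L_1f=(v_1^2-v_2^2)\,(W_2)_{aa}>0 .
$$

By (P1), $W_1(a)<W_2(a)$ on $(1,a_m]$. Evaluating at $a_m$ proves the first claim. Also $W_1$ vanishes at a smaller $a$ than $W_2$, and $v_1>v_2$, which proves the second. ∎

Define the critical damping of a shell by

$$
\beta_c(\delta)=\sup\{\beta\ge0:\ 3(1-\delta)\Gamma(\beta)>1\}, \tag{13}
$$

with $\beta_c=0$ if the set is empty. For $\beta>0$, Eqs. (10) and (11) give $\Gamma$ as the maximum of an explicit combination of Airy functions. Lemmas 1 and 2 show that, for $0<\delta<1$,

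$$
\beta<\beta_c(\delta)\ \Rightarrow\ J\text{ becomes negative},\qquad \beta>\beta_c(\delta)\ \Rightarrow\ J>0\text{ for all }t. \tag{14}
$$

They also show that $\beta_c(\delta)\to\beta_0$ as $\delta\to0$.

### D. A bound on the critical damping

**Lemma 3.** $\ \beta_c(\delta)^2\le\beta_0^2\max\{0,\,1-\tfrac94\delta\}$.

*Proof.* Fix $\nu>0$ and vary $k$. By Eq. (8),

$$
\partial_t\left[a^3\dot G^2-k(2G-3G^2)\right]=-a^2(v+2\nu a)\dot G^2\le0,
$$

so $a^3\dot G^2\le k(2G-3G^2)$. Put $S=k^2\partial_k^2a$. Differentiating Eq. (6) twice in $k$, and using Eq. (8), gives

$$
\mathcal LS=-\frac{2k}{a^2}(2G-3G^2),\qquad
\mathcal L(aG^2)=\frac k{a^2}(2G-3G^2)+2a\dot G^2\le\frac{3k}{a^2}(2G-3G^2).
$$

Thus $\mathcal L(S+\tfrac23aG^2)\le0$, and (P1) yields $S/a\le-\tfrac23G^2$. It follows that

$$
k\,\partial_kG=G-G^2+S/a\le G-\tfrac53G^2 .
$$

Equivalently, $k(1/G-5/3)$ is nondecreasing in $k$ at each $t>0$.

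At $k_0=\nu^2/\beta_0^2$, Lemma 1 gives $1/G>3$. So $1/G-5/3>4k_0/3k$ for all $k\ge k_0$. A zero of $J$ requires $k>k_0$ and $1/G=3(1-\delta)$. It therefore requires $1-\tfrac94\delta>k_0/k=\beta^2/\beta_0^2$. ∎

### E. Location of the first crossing

For the whole cloud, define

$$
t_-=\inf\{t:J(x,t)\le0\text{ for some }x<R\},\qquad t_+=\inf\{t:J(x,t)<0\text{ for some }x<R\}.
$$

**Lemma 4.** *Suppose that $t_+<\infty$.*

1. *For some $T>t_+$, $J>0$ when $t\le T$ and $x$ is near $0$ or $R$, including $x=R$ if $R$ is finite. Hence there is $x_*\in(0,R)$ such that $(x_*,t_+)$ lies in the closure of $\{J<0\}$.*
2. *$J(x_*,t)>0$ for $t<t_+$, and $J(x,\cdot)>0$ on $[0,t_+]$ for all $x\neq x_*$ near $x_*$.*
3. *$t_-=t_+$ for $\nu=0$, and for all other $\nu$ outside a countable set.*

*Proof.* (1) At the centre, $J=a>0$. If $\gamma=1$, then $k\to0$ as $x\to\infty$, so $G\to0$ uniformly on bounded times.

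If $\gamma>1$, then $J(R,t)=W$. When this function has no zero, the claim follows by continuity. Otherwise call its zero $t_R$. Since $k'(R)<0$, Lemma 2 shows that the zero $t_W(x)$ of $W$ on a nearby shell satisfies

$$
t_W(x)\le t_R\sqrt{k(R)/k(x)}\le t_R-c_0(R-x),\qquad c_0>0 .
$$

This zero is simple, so by Eq. (7), $J$ changes sign at $t_W(x)+O(\delta)$. Because $\gamma<2$, we have $\delta=O((R-x)^{1/(\gamma-1)})=o(R-x)$. Hence $t_+<t_R$, and any $T\in(t_+,t_R)$ will do.

(2) Any zero of $J$ before $t_+$ is double. By (P2), the shell $x_*$ has none, since it also vanishes at $t_+$.

If $\dot J(x_*,t_+)\neq0$, nearby shells have no double zero before $t_+$ either. Otherwise $\ddot J(x_*,t_+)>0$, and the local minimum value of $J(x,\cdot)$ is analytic in $x$. It takes negative values arbitrarily near $x_*$, so its zero at $x_*$ is isolated. Again, nearby shells have no double zero. Lastly, $J(\cdot,t_+)$ is analytic and positive at $x=0$, so its zeros are isolated too.

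(3) If $t_-<t_+$, part (1) shows that some interior shell has a double zero at $t_-$. On nearby shells the maximum of $G$ occurs before $t_+$, so $J$ is never negative there. By (14), $\nu$ is then a local maximum value of $\sqrt k\,\beta_c(\delta)$. A real function on an interval has at most countably many such values. For $\nu=0$ the situation is impossible, since all shells share the same $\Gamma$ and $\delta$ is strictly decreasing. ∎

### F. Smooth flow with pressure

We now restore $\epsilon$. The cold solution with friction $\nu_0$ is marked by a superscript $0$.

**Lemma 5.** *Let $I\subset[0,R)$ be a compact interval with $J^0>0$ on $I\times[0,T]$. For $(\epsilon,\nu)$ near $(0,\nu_0)$, Eq. (5) has a smooth solution on $I\times[0,T]$. As $(\epsilon,\nu)\to(0,\nu_0)$, the functions $a$, $\dot a$ and all their $x$-derivatives converge uniformly to their cold values. Every classical flow agrees with this solution, except possibly within $O(\epsilon)$ of the nonzero endpoints of $I$. If $1/(\gamma-1)$ is an integer, existence and convergence also hold for $I=[0,R]$.*

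*Proof.* We use analytic norms in the manner of the abstract Cauchy–Kovalevskaya theorem [18]. With $y=x^2$, we have $J=a+2ya_y$, and the bracket in Eq. (5) is

$$
H=a-\frac{a^2}{(a^2J)^{\gamma}}\left[1-\Omega_i^2\bar n+2\gamma n_0^{\gamma-1}\left(\frac{2a_y}a+\frac{J_y}J\right)\right].
$$

Its coefficients are analytic in $y$. If $1/(\gamma-1)$ is an integer, the equation for $n_0^{\gamma-1}$ has a polynomial nonlinearity, so they are analytic at the edge as well.

Let $B_s$ be the Banach space of functions with continuous $y$-derivatives and finite norm

$$
\|f\|_s=\sum_{j\ge0}(1+j)^s\,\frac{\rho^j}{j!}\,\sup_{I\times[0,T]}e^{-jt}\,|\partial_y^jf| .
$$

By the Leibniz rule, $B_0$ is an algebra. The operators $\partial_y$ and $\partial_y^2$ are bounded from $B_2$ to $B_0$. For small $\rho$, Cauchy's estimates place $a^0$ in $B_2$. They also place the coefficients, and the needed powers of $a^0$ and $J^0$, in $B_0$. Binomial expansion then shows that $k/a^2$ and $H$ are analytic maps from a neighbourhood of $a^0$ in $B_2$ into $B_0$.

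Let $\mathcal K_\nu$ invert $\partial_t^2+\nu\partial_t$ with zero initial data. Its kernel $(1-e^{-\nu t})/\nu$ lies between $0$ and $t$. Since $e^{-jt}\int_0^t(t-s)e^{js}ds\le j^{-2}$ for $j\ge1$, the operator $\mathcal K_\nu$ is bounded from $B_0$ to $B_2$, and it depends smoothly on $\nu$. Equation (5) becomes

$$
a-1-\mathcal K_\nu\left[k/a^2-\epsilon^2H\right]=0 .
$$

At $(a^0,0,\nu_0)$, the derivative of the left side in $a$ is $1+\mathcal V$, where $\mathcal Vf=\mathcal K_{\nu_0}[2kf/(a^0)^3]$. This is a Volterra operator. Taking the suprema over $[0,t]$ and iterating gives $\|\mathcal V^lf\|_0\le C^l\|f\|_0/l!$. Since $\mathcal V$ maps $B_0$ into $B_2$, the Neumann series inverts $1+\mathcal V$ on $B_2$. The implicit function theorem gives existence and convergence. Smoothness in $t$ follows from the equation.

The principal part of Eq. (5) is

$$
\ddot a-\epsilon^2\gamma n^{\gamma-1}J^{-2}\,(a_{xx}+4a_x/x),
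$$

a radial wave operator in five dimensions with speed $O(\epsilon)$. The difference between the constructed solution and any classical flow obeys a linear equation with this principal part and bounded lower-order coefficients. The standard energy estimate makes it vanish in the domain of determinacy of $I$. ∎

### G. Wave breaking with pressure

Lemma 5 fails near a crossing, where pressure is no longer a perturbation. We must rule out that it turns the crossing into a smooth bounce.

The argument uses the Riccati mechanism of Lax [12] and the weight $n^{-1/2}$ of Tadmor and Wei [14]. One-sided gradient bounds are converted into a lower bound on the density, as in Ref. [19]. A shift of the variables absorbs the friction and curvature terms, and makes all constants independent of $\epsilon$.

**Lemma 6.** *Let $t_+<\infty$ for the friction $\nu_0$, and let $T>t_+$. There is a layer $0<x_1<x_2<R$ in which a shock forms by time $T$, for all $\epsilon>0$ and $\nu$ with $(\epsilon,\nu)$ close enough to $(0,\nu_0)$.*

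*Proof.* Put $\vartheta=(\gamma-1)/2$, and let $c=\epsilon\sqrt\gamma\,n^\vartheta$ be the sound speed. Set $\ell=c/\vartheta$ for $\gamma>1$, and $\ell=\epsilon\ln n$ for $\gamma=1$. With

$$
w_\pm=u\pm\ell,\qquad p_\pm=\partial_rw_\pm,\qquad D_\pm=\partial_t+(u\pm c)\partial_r,
$$

Eq. (4) gives

$$
D_\pm w_\pm=-\epsilon^2r-\nu u+\frac q{r^2}\mp\frac{2cu}r,\qquad D_\pm\ln n=-p_\mp-\frac{2u}r. \tag{15}
$$

*Step 1: choice of the layer.* Take $x_*$ from Lemma 4 and a compact interval $I_*\subset(0,R)$ around it. On $I_*\times[0,t_++1]$, the cold values of $r$, $1/r$ and $u$ are bounded. Let $L_0-1$ bound $|u^0|$ there.

Write $L=\max|w_\pm|=|u|+|\ell|$. Wherever $r$ and $1/r$ obey twice the cold bounds, Eq. (15) gives $|D_\pm w_\pm|\le C(1+L)^2$. Fix $h\in(0,1)$ with $Ch(L_0+2)^2<1$.

Choose $t_0>0$ in $(t_+-h/2,\,t_+)$. By Lemma 4(2), we can choose $x_1<x_*<x_2$ in $I_*$ and then decrease $T$, keeping $t_+<T<t_++h/2$, so that $J^0>0$ on

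$$
[x_1,x_2]\times[0,t_0]\qquad\text{and on}\qquad\{x_1,x_2\}\times[0,T].
$$

Consider the box $[x_1,x_2]\times[t_0,T]$. By Lemma 5, the flow exists near its bottom and its two sides, and converges there to the cold flow. In particular $L\le L_0$ on these three boundaries, while $n$, $1/n$ and $p_\pm$ are bounded uniformly in $\epsilon$.

Inside the box, $r$ lies between its values on the sides for as long as the flow is classical. Every backward characteristic reaches the bottom or a side, so the choice of $h$ gives $L\le L_0+1$. Thus $u$, $c$, $r$, $1/r$ and $q$ are uniformly bounded.

*Step 2: a Riccati inequality.* Differentiate the first of Eqs. (15) in $r$, using $u_r=(p_++p_-)/2$ and $\pm c_r=\vartheta(p_\pm-p_\mp)/2$:

$$
\begin{aligned}
D_\pm p_\pm={}&-\tfrac12(p_++p_-)\Big(p_\pm+\nu\pm\frac{2c}r\Big)-\tfrac\vartheta2(p_\pm-p_\mp)\Big(p_\pm+\frac{2u}r\Big)\\
&+n-\epsilon^2-\frac{2q}{r^3}\pm\frac{2cu}{r^2}.
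\end{aligned}
$$

Introduce

$$
\zeta=n^{-1/2},\qquad Z_\pm=\zeta\,\Big(p_\pm+\nu\pm\frac{2c}r\Big).
$$

By Eq. (15), $D_\pm\zeta=\tfrac12\zeta(p_\mp+2u/r)$ and $D_\pm c=-\vartheta c\,(p_\mp+2u/r)$. Every term containing $p_\mp$ without a factor $\vartheta$ cancels, leaving

$$
\zeta D_\pm Z_\pm=1-\tfrac{1+\vartheta}2Z_\pm^2+\tfrac\vartheta2Z_\mp(Z_\pm+e_1\zeta)+e_2\zeta Z_\pm+e_3\zeta^2 . \tag{16}
$$

The $e_j$ are polynomials in $u$, $c$, $1/r$, $q$, $\nu$ and $\epsilon$, so they are uniformly bounded.

If $|Z_\pm|\ge|e_1|\zeta$ and $Z_\mp/Z_\pm\le1$, then $Z_\mp(Z_\pm+e_1\zeta)\le Z_\pm^2+|e_1\zeta Z_\pm|$. Hence there is a constant $\Lambda$ such that

$$
D_\pm Z_\pm\le-\frac{Z_\pm^2}{4\zeta}\qquad\text{whenever}\quad|Z_\pm|\ge\max\{4,\Lambda\zeta\}\ \text{ and }\ Z_\mp/Z_\pm\le1. \tag{17}
$$

Along particle paths, the continuity equation gives

$$
\dot\zeta=\tfrac14(Z_++Z_-)+\zeta\,(u/r-\nu/2). \tag{18}
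$$

*Step 3: upper bounds.* Take $K_0>4$ larger than $|Z_\pm|$ and $\Lambda\zeta$ on the bottom and sides. Let $K(t)=K_0e^{\lambda(t-t_0)}$, with $\lambda>\Lambda/2+\sup|u/r|$.

Suppose that one of $Z_+$, $Z_-$ and $\Lambda\zeta$ reaches $K$ for a first time. If it is $Z_\pm$, then $D_\pm Z_\pm<0$ there by (17). If it is $\Lambda\zeta$, then $\Lambda\dot\zeta<\lambda K$ by (18). Neither is possible at a first contact. Therefore

$$
Z_\pm\le K_1,\qquad\Lambda\zeta\le K_1,\qquad K_1=K_0e^{\lambda h}. \tag{19}
$$

*Step 4: a lower bound.* Let $-M(t)$ be the minimum of $Z_+$ and $Z_-$ across the layer. If $M>K_1$, this minimum is attained away from the sides, and (17) applies. Following the corresponding characteristic forward shows that the lower right derivative of $M$ is at least $\Lambda M^2/4K_1$. A flow that is classical up to $T$ must therefore satisfy

$$
M(t)\le\max\Big\{K_1,\ \frac{4K_1}{\Lambda(T-t)}\Big\}, \tag{20}
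$$

with constants independent of $\epsilon$.

*Step 5: contradiction.* By the choice of $x_*$, some shell $x'\in(x_1,x_2)$ has $J^0<0$ before $T$. By (P2), its first zero $t'\in[t_+,T)$ is simple. The cold value of $Z_\pm$ on that shell is

$$
\frac{a^0\,(\dot J^0+\nu_0J^0)}{\sqrt{n_0J^0}}\ \longrightarrow\ -\infty\qquad\text{as }t\uparrow t'.
$$

Fix $t''\in(t_0,t')$ at which this value violates (20). Apply Lemma 5 to a small interval around $x'$, up to time $t''$. For $(\epsilon,\nu)$ close to $(0,\nu_0)$, the true flow violates (20) too. It cannot be classical up to $T$.

*Step 6: nature of the singularity.* Let $T_s\le T$ be the maximal classical time in the layer. Steps 1 and 3 hold for $t<T_s$, and bound $u$, $n$ and $1/n$ at fixed $\epsilon$.

A smooth solution of a symmetrizable hyperbolic system continues while its values stay in a compact set of admissible states and its first derivatives stay bounded [20]. This applies locally by finite propagation speed, and Lemma 5 controls the sides. Thus $M$ is unbounded, and by Step 4 it tends to infinity. Since $u_r=(Z_++Z_-)/2\zeta-\nu$, the bounds (19) give $\min u_r\to-\infty$. ∎

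## IV. Summary of the method

For a given initial cloud, (i) compute $k(x)$ and $\delta(x)$ from the equilibrium, (ii) obtain $\beta_c$ from Eqs. (10), (11) and (13), (iii) maximize over the shells,

$$
\nu_*=\sup_{0<x<R}\sqrt{k(x)}\;\beta_c(\delta(x)), \tag{21}
$$

and (iv) read off the crossing times $t_\pm$ from Eq. (7). Lemmas 5 and 6 transfer the outcome to the gas with pressure.

## V. Results

### A. Shock threshold

**Theorem.** *Fix $1\le\gamma<2$ and $0\le\Omega_i<1$. The constant (21) is positive and finite, with*

$$
\frac{\beta_0^2}3\,\bar n(R)\ \le\ \nu_*^2\ \le\ \frac{\beta_0^2}3\,\sup_x\Big[\bar n(x)-\frac94n_0(x)\Big]. \tag{22}
$$

*Consider the full equations (4) in the limit $\epsilon\to0$, $\nu\to\nu_0\ge0$.*

*(a) If $\nu_0<\nu_*$, then $t_+$ is finite. For every $T>t_+$, a shock forms by time $T$ in a layer strictly inside the cloud, once $(\epsilon,\nu)$ is close enough to $(0,\nu_0)$. For every $T<t_-$ and $X<R$, the flow is smooth on $x\le X$, $t\le T$ in the same limit. The two times coincide for $\nu_0=0$ and for all but countably many other $\nu_0$. In those cases the shock time tends to $t_+$.*

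*(b) If $\nu_0>\nu_*$, then for every finite $T$ and every $X<R$, the flow is smooth on $x\le X$, $t\le T$, once $(\epsilon,\nu)$ is close enough to $(0,\nu_0)$.*

*If $1/(\gamma-1)$ is an integer, as for $\gamma=3/2$ or $4/3$, the smooth solutions in (a) and (b) extend to the free edge $X=R$.*

*Proof.* Since $\beta_c(\delta)\to\beta_0$ as $x\to R$, we obtain $\nu_*>0$ and the lower bound in (22). The upper bound is Lemma 3.

If $\nu_0<\nu_*$, some shell has $\beta<\beta_c(\delta)$, so $t_+<\infty$ by (14). Part (a) then follows from Lemmas 4, 5 and 6.

If $\nu_0>\nu_*$, then (14) gives $J^0>0$ on every shell for all time, and Lemma 5 gives (b).

For the last statement we need $J^0>0$ at the edge. In (a) this is Lemma 4(1). In (b) it follows from Lemma 1, because $\nu_0^2>\beta_0^2k(R)$. ∎

### B. Shock waves in the trap

In physical units, the threshold charge is

$$
Q_c=\frac{\eta^2}{m\,n_c\,\nu_*^2}. \tag{23}
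$$

By compactness of the range of $\nu$, part (a) has the following uniform form. For each $\sigma>0$ there is $\epsilon_\sigma>0$ such that every quench with $Q\ge(1+\sigma)Q_c$ and $\omega_0/\omega_P<\epsilon_\sigma$ produces a shock. In particular, *for any fixed friction, every sufficiently strong quench produces a shock*. Part (b) shows that the constant in Eq. (23) cannot be improved for shocks on the time scale $\omega_P^{-1}$.

The threshold itself lies in the regime $\epsilon\ll1$ when $\eta\gg m\omega_0$, that is, for a strongly overdamped trap. In this regime one might drop $\ddot a$ from Eq. (6). That gives $G=(1-a^{-3})/3<1/3$, and no crossing at all. The shock is therefore an effect of inertia, which survives because the relevant comparison is between $\eta/m$ and $\omega_P$.

As an example, take the index $\gamma=3/2$ used in the benchmarks of Ref. [4], with $Q_i=0$. Writing $\xi=x/R$, we have

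$$
n_0=(1-\xi^2)^2,\qquad \bar n=1-\tfrac65\xi^2+\tfrac37\xi^4 .
$$

Then $\bar n(R)=8/35$. The function

$$
\bar n-\tfrac94n_0=-\tfrac54+\tfrac{33}{10}\xi^2-\tfrac{51}{28}\xi^4
$$

has maximum $104/425$. Equation (22) gives

$$
0.421<\nu_*<0.437,\qquad 5.24\,\frac{\eta^2}{mn_c}<Q_c<5.62\,\frac{\eta^2}{mn_c}. \tag{24}
$$

## VI. Conclusions

Shock formation after a charge quench has been proved for the MOT fluid model with pressure, confinement and friction. For strong quenches the threshold charge is proportional to the square of the friction, with a constant fixed by the initial profile and by Airy functions. The limiting shock time is the first crossing time of the damped cold explosion, apart from at most countably many exceptional frictions, for which it is bracketed by $t_-$ and $t_+$.

The result has definite limits. It is asymptotic in $\omega_P/\omega_0$ and concerns the expansion stage. It does not evaluate the threshold $0.360$ reported in Ref. [4], which belongs to a rebound shock with $\omega_P$ comparable to $\omega_0$. Below $Q_c$, it does not exclude shocks at times much longer than $\omega_P^{-1}$. Unless $1/(\gamma-1)$ is an integer, the smoothness statements also omit an arbitrarily small outer fraction of the atoms. The late stage, and indices $\gamma\ge2$, for which the first crossing can reach the vacuum edge, remain open.
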